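\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[cmtip,all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\colim}{\operatornamewithlimits{colim}}
\newcommand{\Aut}{\mathrm{Aut}}

\begin{document}
\title{A short construction of minimal fibrations of dendroidal sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Moerdijk and Nuiten that an operadic fibration with normal domain deforms onto a minimal fibration, by a retraction which is a trivial fibration if the base is normal. The minimal model is any subobject that is maximal among those on which all self-equivalences are injective. Its construction involves no induction over cells and no combinatorics of trees. In an appendix we note that it applies to other model categories of presheaves, with no Reedy structure required.
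\end{abstract}

\maketitle

\section{Introduction}
Every Kan fibration contains a minimal one as a fiberwise deformation retract \cite{bgm,gz}, and Quillen observed that the retraction is a trivial fibration \cite{qui}. The theory has been extended to $\infty$-categories (see \cite[\S 2.3.3]{lur}), by Cisinski to presheaves on strict Eilenberg--Zilber categories \cite{cis}, and by Moerdijk and Nuiten to dendroidal sets \cite{mn}, where the automorphisms of trees cause additional difficulties.

The purpose of this note is to give a simpler proof of the main theorem of \cite{mn}. We work in the operadic model structure of \cite{cm}. A \emph{self-equivalence} of a fibration $Y\to X$ is a weak equivalence $Y\to Y$ over $X$, and the fibration is called \emph{minimal} if all its self-equivalences are isomorphisms.

\begin{theorem}[{\cite[Theorem 1.1]{mn}}]\label{thm:main}
Suppose that $Y$ is a normal dendroidal set and that $p\colon Y\to X$ is an operadic fibration.
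\begin{itemize}
\item[(a)] There is a fiberwise strong deformation retract $M\subseteq Y$ such that $M\to X$ is a minimal fibration.
\item[(b)] If $X$ is normal as well, the retraction $r\colon Y\to M$ is a trivial fibration.
\end{itemize}
\end{theorem}

The proofs in \cite{cis} and \cite{mn} follow the classical plan. One shows that homotopy relative to the boundary is an equivalence relation on elements, and selects representatives in a way compatible with degeneracies and, in \cite{mn}, with automorphisms. One then builds a deformation onto the selected elements cell by cell, composing homotopies along the way. Two further inductions show that a self-equivalence of the result is injective and surjective.

None of these steps occurs in our proof of (a). Call a subobject of $Y$ \emph{incompressible} if every self-equivalence of $p$ is injective on it, and let $M$ be a maximal one. A self-equivalence that identifies as many elements as possible has incompressible image, and it can be corrected so as to fix $M$. By maximality it is then a retraction onto $M$, and the minimality of $M$ follows almost directly from its definition. Trees enter in earnest only in part (b), where we move a single cell and use one identity between idempotents in $\Omega$. Both parts are proved in Section \ref{sec:proof}.

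The model for this argument comes from algebra. The choice of $M$ imitates the construction of injective hulls by Eckmann and Schopf \cite{es}. The transfinite enlargement of kernels in Lemma \ref{lem:image} is the device used by Enochs for covers and envelopes \cite{eno}; see \cite{ros} for a categorical treatment. In an additive setting, minimal objects have been characterized by the injectivity of the weak equivalences out of them \cite[Theorem 2.1]{hj}. Zorn's lemma is also applied to subobjects in \cite[Theorem 2.7]{cis}, but to those consisting of selected representatives. Finally, the reduction of (b) to a statement about homotopic elements is due to Quillen \cite{qui}.

\section{Preliminaries on dendroidal sets}\label{sec:prelim}
A dendroidal set is a presheaf on the category $\Omega$ of finite rooted trees. We regard an element $x\in Y(T)$ as a map $\Omega[T]\to Y$, so that maps of trees act on the right. Its \emph{degree} is the number of vertices of $T$, and its \emph{boundary} $\partial x$ is its restriction to the union $\partial\Omega[T]$ of the proper faces.

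A dendroidal set $Y$ is \emph{normal} if $\Aut(T)$ acts freely on $Y(T)$ for every tree $T$. Thus anything that maps to a normal dendroidal set is normal. The cofibrations of the operadic model structure are generated by the inclusions $\partial\Omega[T]\to\Omega[T]$. The cofibrant objects are the normal ones, and every monomorphism into a normal dendroidal set is a cofibration \cite[1.4--1.8 and Theorem 2.4]{cm}.

\subsection*{Degeneracies and skeleta}
A unary vertex $v$ of a tree $T$ determines a map $\sigma_v\colon T\to T\setminus v$, which deletes $v$ and merges its two edges. An element is \emph{degenerate} if it factors through some $\sigma_v$. The next lemma, which is needed only for part (b), is proved for normal dendroidal sets by a longer argument in \cite[Lemma 2.4]{mn}, following \cite[Lemma 2.6]{cis}.

\begin{lemma}\label{lem:degenerate}
In any dendroidal set, degenerate elements $x$ and $y$ with $\partial x=\partial y$ are equal.
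\end{lemma}
\begin{proof}
Let $\delta_v$ be the face map which is a section of $\sigma_v$ and misses the input edge of $v$. The idempotent $e_v=\delta_v\sigma_v$ of $T$ sends the input of $v$ to the output of $v$ and fixes all other edges. For any two unary vertices $v$ and $w$ we have
\[
e_ve_we_v=e_we_ve_w .
\]
Indeed, a map of trees is determined by its effect on edges, and both sides move each edge towards the root until it is no longer an input of $v$ or $w$.

Choose $v$ and $w$ such that $x$ factors through $\sigma_v$ and $y$ through $\sigma_w$. Since $e_v$ and $e_w$ factor through proper faces,
\[
x=xe_v=ye_v\qquad\text{and}\qquad y=ye_w=xe_w .
\]
Hence $x=xe_ve_we_v=xe_we_ve_w=y$.
\end{proof}

Write $Y^{(n)}$ for the subobject of $Y$ generated by the elements of degree at most $n$. We use the standard cell structure of a normal dendroidal set $Y$ (see \cite{bm} or \cite[Chapter 3]{hm}): if one chooses a representative $x\colon\Omega[T]\to Y$ of each isomorphism class of nondegenerate elements of degree $n$, then $Y^{(n)}$ is obtained from $Y^{(n-1)}$ by attaching these cells along their boundaries. In particular $\partial\Omega[T]$, which has finitely many cells, all of lower degree than $T$, is finitely presentable by induction on the degree.

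\subsection*{Chains of weak equivalences}
The following fact is well known (cf.\ \cite[Proposition 4.1]{rr}). We include the usual argument.

\begin{lemma}\label{lem:chain}
Let $(Y_\alpha)_{\alpha<\lambda}$ be a diagram of normal dendroidal sets and weak equivalences, indexed by an ordinal $\lambda>0$. Then its colimit is normal, and each map $Y_\alpha\to\colim_\beta Y_\beta$ is a weak equivalence.
\end{lemma}
\begin{proof}
A filtered colimit of free $\Aut(T)$-sets is free, so the colimit is normal. For the second claim it suffices to treat $\alpha=0$. Put $Y'_0=Y_0$, and for $\beta>0$ recursively factor $\colim_{\gamma<\beta}Y'_\gamma\to Y_\beta$ as a trivial cofibration followed by a fibration $Y'_\beta\to Y_\beta$. The maps from $Y_0$ to $Y'_\beta$ and to $\colim_\beta Y'_\beta$ are transfinite composites of trivial cofibrations. Hence each $Y'_\beta\to Y_\beta$ is a trivial fibration. So is the colimit of these maps, because $\partial\Omega[T]$ and $\Omega[T]$ are finitely presentable.
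\end{proof}

\subsection*{Homotopies}
Let $J$ be the nerve of the contractible groupoid on $\{0,1\}$. The functor $J\otimes-$ preserves colimits and provides cylinders for normal dendroidal sets. For an inclusion $A\subseteq B$ of normal dendroidal sets, the map
\[
J\otimes A\cup\{0,1\}\otimes B\longrightarrow J\otimes B
\]
is a cofibration \cite[Section 3 and Erratum]{cm}. By the two-out-of-three property, it is a trivial cofibration if $A\to B$ is one, and $J\otimes A\cup\{0\}\otimes B\to J\otimes B$ is always a trivial cofibration.

If $B$ and $N$ lie over $X$, a (fiberwise) \emph{homotopy} is a map $J\otimes B\to N$ over $X$. It is \emph{relative to $A$} if its restriction to $J\otimes A$ factors through the projection to $A$. Homotopies can be reversed, and a map homotopic to a weak equivalence is a weak equivalence. When $N\to X$ is a fibration, lifting against the two trivial cofibrations above gives the following rules for maps over $X$.
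\begin{itemize}
\item[(H1)] Given $f\colon B\to N$, any homotopy starting at $f|_A$ extends to a homotopy starting at $f$.
\item[(H2)] If $A\to B$ is a weak equivalence, any two maps $B\to N$ that agree on $A$ are homotopic relative to $A$.
\end{itemize}

\section{Construction of minimal fibrations}\label{sec:proof}
Fix an operadic fibration $p\colon Y\to X$ with $Y$ normal. \emph{All objects, maps and homotopies in this section are over $X$.} In particular, every trivial cofibration out of $Y$ has a retraction.

\subsection{Incompressible subobjects}
\begin{definition}
A subobject $A\subseteq Y$ is \emph{incompressible} if every self-equivalence of $p$ is injective on $A$.
\end{definition}

The empty subobject is incompressible, and so is the union of a chain of incompressible subobjects. If $A$ is incompressible and $h$ is a self-equivalence, then $h(A)$ is incompressible: for any self-equivalence $g$, the map $gh$ is injective on $A$, so $g$ is injective on $h(A)$.

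\begin{lemma}\label{lem:undo}
Let $f\colon Y\to Z$ be a weak equivalence with $Z$ normal. If $f$ is injective on $A\subseteq Y$, then there is a weak equivalence $h\colon Z\to Y$ such that $hf$ fixes every element of $A$.
\end{lemma}
\begin{proof}
Write $f=qj$, with $j$ a trivial cofibration and $q$ a trivial fibration, and let $\rho$ be a retraction of $j$. Since $f|_A$ is a cofibration, $q$ has a section $s$ with $sf|_A=j|_A$. Take $h=\rho s$.
\end{proof}

\begin{lemma}\label{lem:image}
There is a self-equivalence $f$ of $p$ whose image is incompressible.
\end{lemma}
\begin{proof}
Let $(a_\alpha,b_\alpha)_{\alpha<\lambda}$ enumerate all pairs of elements of $Y$ indexed by a common tree. We define a chain $(Y_\alpha)_{\alpha\leq\lambda}$ with $Y_0=Y$, taking colimits at limit ordinals. If some weak equivalence $Y_\alpha\to Y$ identifies the images of $a_\alpha$ and $b_\alpha$, let $Y_\alpha\to Y_{\alpha+1}=Y$ be such a map. Otherwise let $Y_\alpha\to Y_{\alpha+1}$ be the identity. By Lemma \ref{lem:chain}, this is a chain of weak equivalences between normal objects. Lemma \ref{lem:undo}, with $A=\emptyset$, provides a weak equivalence $Y_\lambda\to Y$. Let $f$ be the composite $Y\to Y_\lambda\to Y$.

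Suppose that $g$ is a self-equivalence with $gf(a_\alpha)=gf(b_\alpha)$. Then
\[
Y_\alpha\longrightarrow Y_\lambda\longrightarrow Y\xrightarrow{\ g\ }Y
\]
is a weak equivalence identifying the images of $a_\alpha$ and $b_\alpha$. By construction these images already agree in $Y_{\alpha+1}$, so that $f(a_\alpha)=f(b_\alpha)$. Thus $g$ is injective on $f(Y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
By Zorn's lemma there is a maximal incompressible subobject $i\colon M\to Y$. The map $f$ of Lemma \ref{lem:image} is injective on $M$, so Lemma \ref{lem:undo} gives a self-equivalence $h$ such that $hf$ fixes every element of $M$. The image $h(f(Y))$ is incompressible and contains $M$, and therefore equals $M$. In other words, $hf=ir$ for a retraction $r\colon Y\to M$.

It follows that $M\to X$ is a retract of $p$, hence a fibration, and that $i$ is a retract of $ir=hf$, hence a weak equivalence. By (H2), the identity of $Y$ is homotopic to $ir$ relative to $M$. So $M$ is a fiberwise strong deformation retract of $Y$.

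Every self-equivalence $w$ of $M\to X$ is injective, being the restriction to $M$ of the self-equivalence $iwr$ of $p$. It is therefore a trivial cofibration, and has a retraction $w'$. But $w'$ is again a self-equivalence, so it is injective too. Hence $w'$ and $w$ are isomorphisms, and $M\to X$ is minimal.
\end{proof}

\subsection{The retraction onto a minimal fibration}
The classical description of minimal fibrations in terms of elements can now be derived from minimality itself.

\begin{lemma}\label{lem:elements}
Let $M\to X$ be a minimal fibration with $M$ normal, and let $x,y\in M(T)$ be homotopic relative to $\partial\Omega[T]$. Then $y=x\phi$ for some $\phi\in\Aut(T)$. If $X$ is normal, then $x=y$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:degenerate} and symmetry, we may assume that $x$ is nondegenerate, say of degree $n$. Take $x$ as one of the cells of $M^{(n)}$, and let $A$ be the union of $M^{(n-1)}$ and the other cells, so that
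\[
M^{(n)}=A\cup_{\partial\Omega[T]}\Omega[T].
\]
Suppose that $y$ is not of the form $x\phi$. Then $y$ is either degenerate or isomorphic to one of the other cells, so it lies in $A$. The homotopy from $x$ to $y$ and the constant homotopy on $A$ glue to a homotopy on $M^{(n)}$. By (H1), this extends to a homotopy from the identity of $M$ to a map $g$. Then $g$ is a self-equivalence with $g(x)=y=g(y)$, which contradicts minimality.

Thus $y=x\phi$. The common image of $x$ and $y$ in $X$ is fixed by $\phi$, so $\phi$ is the identity if $X$ is normal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
We show that any weak equivalence $r\colon Y\to M$ is a trivial fibration. Factor $r$ as a trivial cofibration $j\colon Y\to W$ followed by a trivial fibration $q\colon W\to M$, and let $\rho$ be a retraction of $j$. A lifting problem $(y,x)$ for $r$ gives a diagram
\[
\xymatrix{
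\partial\Omega[T]\ar[r]^-{y}\ar[d] & Y\ar[r]^{j} & W\ar[d]^{q}\\
\Omega[T]\ar[rr]_{x}\ar@{..>}[rru]_{z} & & M
}
\]
in which a diagonal $z$ exists. The element $\rho z$ of $Y$ has boundary $y$, and it remains to see that $r\rho z=x$.

The maps $q$ and $r\rho$ both restrict to $r$ on $Y$, so they are homotopic relative to $Y$ by (H2). Since $\partial z$ lies in $Y$, the elements $x=qz$ and $r\rho z$ are homotopic relative to the boundary. They are equal by Lemma \ref{lem:elements}.
\end{proof}

We also recover the criterion \cite[Corollary 3.7]{mn}, on which the applications in that paper rely.

\begin{corollary}
The fibration $p$ is minimal if and only if any two elements of $Y$ that are homotopic relative to the boundary differ by an automorphism of their tree.
\end{corollary}
\begin{proof}
One direction is Lemma \ref{lem:elements}. Conversely, assume the condition and take $M$ and $r$ as in Theorem \ref{thm:main}(a). If $y$ is an element whose boundary lies in $M$, the deformation makes $y$ homotopic to $r(y)$ relative to the boundary, so that $y=r(y)\phi$ lies in $M$. By induction on the degree, $M=Y$.
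\end{proof}

\appendix
\section{Other model categories}
The construction of $M$ used very little about dendroidal sets.

\begin{proposition}
Consider a model structure on a category of presheaves of sets in which
\begin{itemize}
\item[(i)] every monomorphism into a cofibrant object is a cofibration;
\item[(ii)] colimits of well-ordered chains of cofibrant objects are cofibrant;
\item[(iii)] the cofibrations are generated by maps between finitely presentable objects.
\end{itemize}
Then for each fibration $Y\to X$ with $Y$ cofibrant there is a trivial cofibration $M\to Y$, admitting a retraction over $X$, such that $M\to X$ is a minimal fibration.
\end{proposition}
\begin{proof}
Read ``cofibrant'' for ``normal''. Conditions (ii) and (iii) give Lemma \ref{lem:chain}. Apart from that lemma, the proofs of Lemmas \ref{lem:undo} and \ref{lem:image} and of Theorem \ref{thm:main}(a) use only (i) and the model category axioms, once the appeal to (H2) is omitted.
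\end{proof}

This covers the Kan--Quillen and Joyal model structures on simplicial sets. It complements the result for generalised Eilenberg--Zilber categories in the appendix of \cite{mn}, which has no finiteness hypothesis such as (iii) but requires a Reedy structure on the indexing category.

\end{document}
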